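# Heat kernels of jump processes on doubling spaces without lower scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability theorem for two-sided heat kernel estimates of symmetric jump processes and Markov chains on an arbitrary doubling metric measure space. The jump kernel need not satisfy a lower scaling condition, so kernels of order zero and slowly varying tails are allowed. No reverse doubling or uniform discreteness is assumed, which answers a question of Grzywny and Trojan. We show that the capacity condition in the theorem improves itself, so the critical stable index of a space is never attained. We also obtain sharp estimates for subordinate processes without lower scaling of the Laplace exponent.

## 1. Introduction

Throughout, $(M,d)$ is a separable metric space and $\mu$ is a Borel measure. Balls are closed, $V(x,r)=\mu(B(x,r))$, and
$$0<V(x,2r)\le C_DV(x,r)<\infty\qquad(x\in M,\ r>0).$$
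Nothing else is assumed about the space. We often write $d$ for $d(x,y)$.

### 1.1. Known results

For a symmetric jump kernel $J\asymp 1/(V(x,d)\psi(d))$, the classical estimate of the heat kernel is
$$h(t;x,y)\asymp\min\Big\{\frac1{V(x,\psi^{-1}(t))},\ \frac t{V(x,d)\psi(d)}\Big\}.\tag{1.1}$$
Its stability theory assumes that $\psi$ is doubling and has the lower scaling property
$$\psi(R)/\psi(r)\ge c(R/r)^{\beta_1}\quad\text{for some }\beta_1>0\tag{LS}$$
and all $R\ge r>0$ (all $R\ge r\ge1$ in discrete time).

* Grzywny and Trojan [GT] work on doubling and reverse doubling spaces. They prove (1.1) for subordinate processes whose Laplace exponent has both scaling indices in $(0,1)$. For Markov chains on uniformly discrete spaces, they show that (1.1) is equivalent to the jump kernel bound together with a cutoff Sobolev inequality. They ask whether uniform discreteness can be dropped from this result and from the parabolic Harnack inequality behind it.
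* The continuous-time stability theorem is due to Chen, Kumagai and Wang [CKW1] and Grigor'yan, Hu and Hu [GHH]. See [MS] for graphs and [Ma] for spaces with atoms. Murugan [Mu] replaced the cutoff Sobolev inequality by a capacity upper bound, under (LS) and quasi reverse doubling. The papers [BKKL, CKW2] allow $\psi$ to grow faster than the diffusive scale, but keep (LS).
* Cao, Grigor'yan, Hu and Liu [CGHL] define an index $\beta^\sharp$ of a doubling space. It is the supremum of those $\beta$ for which some continuous, stochastically complete heat kernel satisfies (1.1) with $\psi(r)=r^\beta$. They show that such a kernel exists for every $\beta<\beta^\sharp$.
* Without (LS), the estimate (1.1) fails, and the estimates known to us need extra structure. There is an exact formula for isotropic semigroups on ultrametric spaces [BGPW], and there are return probability estimates on groups [SZ]. For isotropic unimodal Lévy processes, Grzywny, Ryznar and Trojan [GRT] prove estimates in various space-time regions. They remark that a unified form may be difficult to find.

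### 1.2. New results

Let $\psi:(0,\infty)\to(0,\infty)$ be nondecreasing, with
$$\psi(2r)\le C_\psi\psi(r),\qquad L(r):=\int_r^\infty\frac{ds}{s\psi(s)}<\infty .$$
A *kernel* is a symmetric measurable function $W\ge0$ on $M\times M$. Put
$$\mathcal E_W(u)=\tfrac12\iint(u(x)-u(y))^2W(x,y)\,\mu(dx)\mu(dy).$$
Fix a kernel $J$ and write $\mathcal E=\mathcal E_J$. We treat two settings.

* **Discrete time:** $t\in\mathbb N$ and $r_0=1$. We assume $\int J(x,y)\mu(dy)=1$ for all $x$. Then $h(t;\cdot,\cdot)$ is the $t$-fold convolution of $J$, and $P_t$ is the corresponding operator. Estimates are meant for all $x,y$.
* **Continuous time:** $t>0$ and $r_0=0$. The form $\mathcal E$ has domain $\mathcal F=\{u\in L^2:\mathcal E(u)<\infty\}$. If $\mathcal F$ is dense, $P_t$ is the associated semigroup. Estimates are meant almost everywhere, and (J) below is required only off the diagonal. Condition (HK) includes that $\mathcal F$ is dense and that $P_t$ has a density $h$.

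Define
$$K(x,y)=\int_{d\vee r_0}^\infty\frac1{V(x,s)}\frac{ds}{s\psi(s)},\qquad H(t;x,y)=\int_{d\vee r_0}^\infty\frac{te^{-tL(s)}}{V(x,s)}\frac{ds}{s\psi(s)} .$$
A *cutoff* for $B(x,r)$ is a measurable $\phi$ with $1_{B(x,r)}\le\phi\le1_{B(x,2r)}$. For integers $j\le k$, put
$$V_k(x)=V(x,2^k),\qquad a_j(x,y)=\frac{1_{\{d\le2^j\}}}{V_j(x)\vee V_j(y)},\qquad E_j=\mathcal E_{a_j},$$
$$\kappa(j,k)=\sup_x\ \inf\big\{E_j(\phi)/V_k(x):\ \phi\text{ a cutoff for }B(x,2^k)\big\}.$$
The conductances $\kappa(j,k)$ depend only on $(M,d,\mu)$. Consider the following conditions.

* **(J)** $J\asymp K$.
* **(HK)** $c_1H(c_2t;x,y)\le h(t;x,y)\le c_3H(c_4t;x,y)$ for all $t$, with constants $c_i>0$.
* **(Cap)** Every ball $B(x,r)$ with $r\ge r_0$, $r>0$, has a cutoff with $\mathcal E(\phi)\le CV(x,r)L(r)$.
* **(Con)** For some $\varepsilon>0$, we have $\kappa(j,k)\le C2^{-\varepsilon(k-j)}L(2^k)/L(2^j)$ whenever $r_0\le2^j\le2^k$.

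**Theorem A.** *In either setting the following are equivalent:*

1. *(HK);*
2. *(J) and (Cap);*
3. *(J) and (Con).*

*If they hold, the Green function ($\sum_{t\ge1}h$ or $\int_0^\infty h\,dt$) satisfies*
$$G(x,y)\asymp\int_{d\vee r_0}^\infty\frac{ds}{s\psi(s)L(s)^2V(x,s)} .$$

**Theorem B.** *Assume the conditions of Theorem A.*

*(i) There is $\theta>0$ such that, for bounded $u$ and a suitable version of $P_tu$,*
$$|P_tu(x)-P_tu(y)|\le C\big(tL(d\vee r_0)\big)^{-\theta}\|u\|_\infty .$$

*(ii) In discrete time and under (LS), there are $A,C$ with the following property. Let $x_0\in M$, $R\ge1$ and $N=\lceil\psi(R)\rceil$. Let $u\ge0$ be measurable on $\{0,\dots,4N\}\times M$, with $u(n+1,\cdot)=P_1u(n,\cdot)$ on $B(x_0,AR)$ for $0\le n<4N$. Then*
$$\sup_{[N,2N]\times B(x_0,R)}u\ \le\ C\inf_{[3N,4N]\times B(x_0,R)}u .$$

Next consider subordination. Let $f$ be an increasing homeomorphism of $[0,\infty)$ with $f(1)=1$ and
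$$c(R/r)^{\delta_1}\le f(R)/f(r)\le C(R/r)^{\delta_2}\qquad(R\ge r>0),$$
where $\delta_1>0$. Put $U(s)=V(x,f^{-1}(s))$ and $b=f(d\vee r_0)$. We consider transition densities, not necessarily symmetric, such that
$$c\,\frac{1_{\{s\ge b\}}}{U(s)}\le p(s;x,y)\le C\,\frac{1\wedge(s/b)}{U(s\vee b)} .\tag{S}$$
Both the sub-Gaussian and the stable-like hypotheses of [GT] imply (S).

Let $\varphi\not\equiv0$ be a Bernstein function with $\varphi(0)=0$.

* In continuous time, let $\mathbb Ee^{-\lambda T_t}=e^{-t\varphi(\lambda)}$ and $e_s(\lambda)=se^{-s\lambda}$.
* In discrete time, assume $\varphi(1)=1$, and let $\mathbb E(1-\lambda)^{T_t}=(1-\varphi(\lambda))^t$ and $e_s(\lambda)=s(1-\lambda)^{s-1}$.

Put $p_\varphi(t;x,y)=\mathbb E[p(T_t;x,y);T_t>0]$.

**Theorem C.** *Assume (S). Suppose that for some $A>1$,*
$$\varphi'(A\lambda)\le\tfrac12\varphi'(\lambda)\qquad\text{whenever }0<A\lambda\le1/r_0 .\tag{1.2}$$
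*Then for all $t,x,y$,*
$$p_\varphi(t;x,y)\asymp\int_0^{1/b}\frac{\varphi'(\lambda)\,e_t(\varphi(\lambda))}{U(1/\lambda)}\,d\lambda .$$
*The upper bound holds for every $\varphi$. If $p$ is comparable to the right side of (S), the lower bound also holds for every $\varphi$.*

**Corollary D.** *(i) Let $f(r)=r^2$, or let $f$ be such that some symmetric Markov process on $M$, in the same time setting, satisfies (S). Suppose that $\psi(R)/\psi(r)\le C(f(R)/f(r))^\eta$ for $R\ge r\ge r_0$, with $0<\eta<1$. Then (J) implies (HK).*

*(ii) Let*
$$\beta^*=\sup\Big\{\beta:\ \sup_{r_0\le2^j\le2^k}2^{\beta(k-j)}\kappa(j,k)<\infty\Big\}\in[2,\infty].$$
*If $\psi(r)=r^\beta$ and (J) holds, then (HK) holds if and only if $\beta<\beta^*$. In continuous time $\beta^*=\beta^\sharp$, and no symmetric Markov semigroup satisfies (1.1) with $\psi(r)=r^{\beta^\sharp}$.*

### 1.3. What is new

Under (LS) we have $L\asymp1/\psi$ and $K\asymp1/(V(x,d\vee r_0)\psi(d\vee r_0))$. We also have $H\asymp t/(V(x,\rho)\psi(\rho))$ with $\rho=d\vee r_0\vee\psi^{-1}(t)$, because the dyadic pieces of the integral decay geometrically on both sides of $\rho$. So (HK) becomes (1.1). The cutoff Sobolev inequality implies (Cap), so Theorem A recovers the heat kernel estimates of [GT] and [Mu]. The results go further in four ways.

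1. (LS) is removed. To our knowledge this is new even on $\mathbb R^m$ and $\mathbb Z^m$.
2. Theorems A and B(ii) remove uniform discreteness, which answers the question in [GT].
3. (Cap) implies (Con), which has a gain $\varepsilon>0$. This decides the endpoint $\beta=\beta^\sharp$.
4. Theorem C needs neither reverse doubling nor lower scaling of $\varphi$. Condition (1.2) follows from the hypothesis of [GT] (see Section 7). It also holds for $\log(1+\lambda^\alpha)$, $0<\alpha<1$, which [GT] excludes.

For example, let $J\asymp d^{-m}(1\wedge d^{-1})$ on $\mathbb R^m$ be merely measurable. By Corollary D(i), for $d\le1$ and small $t$,
$$c\,t\,d^{Ct-m}\le h(t;x,y)\le C\,t\,d^{ct-m}.$$
Multiplying $J$ by a constant rescales time, so $c_2$ and $c_4$ cannot be omitted from (HK).

We do not treat the regime of [BKKL, CKW2] in which (Cap) fails and a sub-Gaussian term appears.

**Method and credit.** We decompose each path at its largest jump. This is a multiscale form of Meyer's decomposition as used in [BGK], and $H$ is modelled on the formula of [BGPW]. The key observation is that each record jump spreads the process over a ball of its own scale. This turns $L^2$ estimates into pointwise ones with no Sobolev inequality.

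The $L^2$ estimates use the Whitney blending of Eriksson-Bique [E] and Murugan [Mu], together with the stable splitting argument from domain decomposition. The modulus of continuity in Theorem B follows [KaM], and conditions like (1.2) appear in [KiM, GRT]. Submultiplicativity of conductances goes back to [KZ]. A related Euclidean self-improvement is in [KMS].

## 2. Notation and a Whitney lemma

By doubling, $C_D^{-1}\le\int a_k(x,y)\mu(dy)\le1$ and $a_k\le C_Da_{k+1}$. For any kernel $W$,
$$\mathcal E_W(u)\le2\|u\|_2^2\,\sup_x\int W(x,y)\mu(dy),\qquad\mathcal E_W(u\vee v)\le\mathcal E_W(u)+\mathcal E_W(v).\tag{2.1}$$
The cutoffs for a given ball form a weakly compact subset of $L^2$. The functional $\mathcal E_W$ is convex and lower semicontinuous, so its infimum over this set is attained.

Put $w_k=1/\psi(2^k)$ and
$$\ell(r)=\sum_{2^l\ge r}w_l,\qquad L_k=\ell(2^k),\qquad\Sigma(t;x,y)=\sum_{2^k\ge d\vee r_0}\frac{tw_k}{V_k(x)}e^{-tL_k}.\tag{2.2}$$
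By doubling, $\ell\asymp L$, $K\asymp K_0:=\sum_{2^k\ge r_0}w_ka_k$, and $c\Sigma(Ct)\le H(t)\le C\Sigma(ct)$. So we may replace $H$ by $\Sigma$ in (HK).

**Lemma 2.1.** *Let $\delta:M\to(0,\infty)$ be $\frac1{100}$-Lipschitz. There is a countable cover of $M$ by balls $B_i=B(z_i,r_i)$, with $r_i=\delta(z_i)$, such that the balls $10B_i$ have bounded overlap. Write $i\sim j$ if $3B_i\cap3B_j\ne\emptyset$. Each $i$ has boundedly many neighbours $j$, and they satisfy $r_j\le1.07r_i$.*

*Let $u\in L^2$, let $c_i\in\mathbb R$, and let $\phi_i$ be cutoffs for $B_i$. Put*
$$v=\frac{\sum c_i\phi_i}{\sum\phi_i},\qquad\sigma_i=\int_{10B_i}(u-c_i)^2d\mu .$$
*Then for every kernel $W$,*
$$\iint_{d(x,y)\le\delta(x)}(v(x)-v(y))^2W\le C\sum_i\sum_{j,j'\sim i}\sigma_j\,\frac{\mathcal E_W(\phi_{j'})}{\mu(B_{j'})} .\tag{2.3}$$
*Let $\bar\sigma_i$ be the value of $\sigma_i$ when $c_i$ is the mean of $u$ on $10B_i$. Then*
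$$\sum_{r_i\le2^l}\bar\sigma_i\le CE_{l+4}(u)\qquad(l\in\mathbb Z).\tag{2.4}$$
*All constants depend only on $C_D$.*

*Proof.* Take a maximal set of points with $d(z_i,z_j)>r_i\wedge r_j$ for $i\ne j$. It is countable by separability, and the $B_i$ cover $M$ by maximality. If $x\in10B_i$, then $|\delta(x)-r_i|\le r_i/10$. So the centres of such balls lie in $B(x,12\delta(x))$ and are $\delta(x)/2$-separated. Doubling bounds their number. If $i\sim j$, then $0.97r_j\le1.03r_i$, and $B_i\subset10B_j$. This bounds the number of neighbours.

Let $x\in B_i$ and $d(x,y)\le\delta(x)$. Then $y\in3B_i$, so only indices $j\sim i$ contribute to $v(x)$ and $v(y)$. We have
$$(v(x)-v(y))\sum_j\phi_j(x)=\sum_j(c_j-v(y))(\phi_j(x)-\phi_j(y)).$$
Since $\sum_j\phi_j\ge1$, it follows that
$$|v(x)-v(y)|\le2\max_{j\sim i}|c_j-c_i|\sum_{j'\sim i}|\phi_{j'}(x)-\phi_{j'}(y)| .$$
Also $(c_j-c_i)^2\mu(B_i)\le2\sigma_i+2\sigma_j$. Squaring and integrating gives (2.3).

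For every $y$ we have $\bar\sigma_i\le\int_{10B_i}(u(x)-u(y))^2\mu(dx)$. If $r_i\le2^l$, average this over $y\in B(z_i,2^l)$ to get
$$\bar\sigma_i\le C\int_{10B_i}\int_M(u(x)-u(y))^2a_{l+4}(x,y)\,\mu(dy)\mu(dx).$$
Bounded overlap now gives (2.4). ∎

## 3. The estimate for chains

We first treat chains that may hold at their current position. Continuous time will follow by a limit.

In Sections 3 and 4, $D\ge1$ is a constant and $(w_k)_{k\ge0}$ is any positive summable sequence with $w_k\le Dw_{k+1}$. We use the notation (2.2) with $r_0=1$, so $\ell(r)\le D\ell(2r)$ for $r\ge 1$. Let $J=\sum_{k\ge0}J_k$ be a sum of kernels, and put $q(x)=1-\int J(x,y)\mu(dy)$. Assume:

* **(A1)** $D^{-1}w_ka_k\le J_k\le Dw_ka_k$.
* **(A2)** $q\ge0$ and $q(x)+\int J_0(x,y)\mu(dy)\ge D^{-1}$.
* **(A3)** Each ball $B(x,r)$ with $r\ge1$ has a cutoff with $\mathcal E(\phi)\le DV(x,r)\ell(r)$.

Let $P(x,dy)=q(x)\delta_x(dy)+J(x,y)\mu(dy)$. **Constants in this section depend only on $D$ and $C_D$.** Note that $L_0\le DC_D$.

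**Proposition 3.1.** *For $n\ge1$ we have $P^n(x,dy)=q(x)^n\delta_x(dy)+h_n(x,y)\mu(dy)$, where*
$$c\,\Sigma(Cn;x,y)\le h_n(x,y)\le C\,\Sigma(cn;x,y)\qquad\text{for all }x,y .$$
*If $q\equiv0$, then $h_n$ is the $n$-fold convolution of $J$.*

Let $X$ be the chain, with each step labelled. From $x$, it holds with probability $q(x)$ and label $-1$. It moves to $dy$ with label $k$ with probability $J_k(x,y)\mu(dy)$. For $k\ge-1$, let $\zeta_k\ge1$ be the time of the first step with label greater than $k$. Put
$$\Delta_k=\max_{n<\zeta_k}d(X_0,X_n).$$
Write $J_{\le k}$ and $J_{>k}$ for the partial sums. The chain killed at $\zeta_k$ has the symmetric transition operator
$$Q_k(x,dy)=q(x)\delta_x(dy)+J_{\le k}(x,y)\mu(dy).$$

For $k\ge0$, the killing probability $\lambda_k=1-Q_k1$ satisfies $\lambda_k\asymp L_k$ and $1-\lambda_k\ge D^{-1}$. Hence
$$e^{-C_1nL_k}\le\mathbb P^x(\zeta_k>n)\le e^{-cnL_k},\qquad\mathbb E^x\zeta_{k-1}\le\mathbb E^x\zeta_k\le C/L_k .\tag{3.1}$$
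Put $\mathcal A_k(u,v)=\langle(I-Q_k)u,v\rangle$. By (2.1),
$$\mathcal A_k(u):=\mathcal A_k(u,u)=\mathcal E_{J_{\le k}}(u)+\int\lambda_ku^2d\mu\asymp\mathcal E(u)+L_k\|u\|_2^2 .\tag{3.2}$$

**Lemma 3.2.** *Let $k\ge0$ and let $F$ be a ball. Every $u\in L^2$ can be written as $u=u_1+u_2$ in $L^2$, where $u_2=0$ on $F$, $u_1=0$ on $\{d(\cdot,F)>102\cdot2^k\}$, and $\mathcal A_k(u_2)\le C_0\mathcal A_k(u)$.*

*Proof.* Apply Lemma 2.1 with $\delta=1+d(\cdot,F)/100$ and with the cutoffs from (A3). Let $c_i$ be the mean of $u$ on $10B_i$ if $r_i\le2^k$, and let $c_i=0$ otherwise. Then $v$ vanishes where $d(\cdot,F)>102\cdot2^k$. By Jensen's inequality and bounded overlap, $\|v\|_2\le C\|u\|_2$.

Put $\Omega=\sum_i\ell(r_i)\sigma_i$. Exchanging the order of summation and using (2.4) gives
$$\Omega\le\sum_{l\ge0}w_l\sum_{r_i\le2^l}\bar\sigma_i+L_k\sum_i\int_{10B_i}u^2\le C\sum_{l\ge0}w_lE_{l+4}(u)+CL_k\|u\|_2^2\le C\mathcal A_k(u).$$
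Since $(u-v)^2\le\sum_i(u-c_i)^21_{2B_i}$, we also have
$$\int(u-v)^2\,\ell(\delta)\,d\mu\le C\Omega .\tag{3.3}$$

By (2.3) and symmetry, the pairs with $d(x,y)\le\delta(x)\vee\delta(y)$ contribute at most $C\Omega$ to $\mathcal E(v)$. For the other pairs use
$$(v(x)-v(y))^2\le3(u(x)-u(y))^2+3(u-v)^2(x)+3(u-v)^2(y)$$
and $\int_{d(x,y)>\delta(x)}J(x,y)\mu(dy)\le D\ell(\delta(x))$. With (3.3), this gives $\mathcal E(v)\le3\mathcal E(u)+C\Omega$. So $\mathcal A_k(v)\le C\mathcal A_k(u)$.

Set $u_1=v+1_F(u-v)$ and $u_2=u-u_1$. On $F$ we have $\ell(\delta)=L_0$. So (2.1) and (3.3) give
$$\mathcal A_k(1_F(u-v))\le CL_0\int_F(u-v)^2\le C\Omega .$$
The lemma follows. ∎

**Lemma 3.3.** *Let $k\ge0$, and let $u_{z,R}(x)=\mathbb P^x(X_n\notin B(z,R)\text{ for some }0\le n<\zeta_k)$. Then*
$$\int_{B(z,2^k)}u_{z,R}\,d\mu\le CV_k(z)\,e^{-cR/2^k}.$$

*Proof.* We may assume $R\ge2^k$ and $C_0\ge2$. The function $u=u_{z,R}$ equals $1$ outside $B(z,R)$ and satisfies $u=Q_ku$ on $B(z,R)$.

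Let $\phi$ be the cutoff for $B(z,2R)$ from (A3), and put $v_0=u\phi$. Since $Q_k$ has range $2^k$, we have $(I-Q_k)v_0=0$ on $B(z,R)$. Outside this ball $\phi-v_0$ vanishes. Thus $\mathcal A_k(v_0,\phi-v_0)=0$, and
$$\mathcal A_k(v_0)\le\mathcal A_k(\phi)\le CL_kV(z,R).$$

Suppose that $v\in L^2$ equals $u$ on $B(z,s)$, where $104\cdot2^k\le s\le R$. Split $v=v'+v''$ by Lemma 3.2 with $F=B(z,s-103\cdot2^k)$. Then $v'$ vanishes outside $B(z,s-2^k)$, and $(I-Q_k)v=0$ on that ball. So $\mathcal A_k(v,v'')=\mathcal A_k(v)$. The function $\tilde v=v-v''/C_0$ equals $u$ on $F$, and
$$\mathcal A_k(\tilde v)=(1-2/C_0)\mathcal A_k(v)+C_0^{-2}\mathcal A_k(v'')\le(1-1/C_0)\mathcal A_k(v).$$

Start from $v_0$ and $s=R$, and repeat this step as long as possible. The final function equals $u$ on $B(z,2^k)$. By (3.2),
$$L_k\int_{B(z,2^k)}u^2\,d\mu\le Ce^{-cR/2^k}L_kV(z,R).$$
The ratio $V(z,R)/V_k(z)$ grows at most polynomially in $R/2^k$. The Cauchy–Schwarz inequality finishes the proof. ∎

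The next lemma turns this average into a bound at every point.

**Lemma 3.4.** *For all $x\in M$, $k\ge0$ and $R>0$, we have $\mathbb P^x(\Delta_k>R)\le Ce^{-cR/2^k}$.*

*Proof.* If step $\zeta_{k-1}$ has label exactly $k$, put
$$\xi_k=\max_{\zeta_{k-1}\le n<\zeta_k}d(X_{\zeta_{k-1}-1},X_n).$$
Otherwise $\zeta_k=\zeta_{k-1}$, and we put $\xi_k=0$. In both cases $\Delta_k\le\Delta_{k-1}+\xi_k$. Also $\Delta_{-1}=0$. By the Markov property, (A1), Lemma 3.3 and (3.1),
$$\begin{aligned}\mathbb P^x(\xi_k>R)&=\sum_{n\ge0}\mathbb E^x\Big[\int J_k(X_n,y)\,u_{X_n,R}(y)\,\mu(dy);\ n<\zeta_{k-1}\Big]\\&\le Cw_ke^{-cR/2^k}\,\mathbb E^x\zeta_{k-1}\le Ce^{-cR/2^k}.\end{aligned}$$
If $\Delta_k>R$, then $\xi_{k-i}>\frac R4(\frac34)^i$ for some $0\le i\le k$. So for $R\ge2^k$,
$$\mathbb P^x(\Delta_k>R)\le C\sum_{i\ge0}\exp\big(-c(3/2)^iR/2^k\big)\le Ce^{-cR/2^k}.$$
For $R<2^k$ the claim is trivial. ∎

*Proof of Proposition 3.1.* Telescoping gives
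$$P^n-Q_{-1}^n=\sum_{k\ge0}(Q_k^n-Q_{k-1}^n)=\sum_{k\ge0}\sum_{i=0}^{n-1}Q_{k-1}^i\,(Q_k-Q_{k-1})\,Q_k^{n-1-i}.$$
By symmetry of $Q_k$, this operator has the density $h_n=\sum_{k\ge0}h_{n,k}$, where
$$h_{n,k}(x,y)=\sum_{i=0}^{n-1}\iint J_k(x',y')\,Q_{k-1}^i(x,dx')\,Q_k^{n-1-i}(y,dy').\tag{3.4}$$
When $q\equiv0$, this is a regrouping of the expanded convolution, valid at every point. Let $k_0\ge0$ be the least integer with $2^{k_0}\ge d(x,y)$.

*Upper bound.* Fix a small $\epsilon>0$. By Cauchy–Schwarz, Lemma 3.4 and (3.1),
$$\int e^{2\epsilon d(x,x')/2^k}Q_k^i(x,dx')\le\mathbb E^x\big[e^{2\epsilon\Delta_k/2^k};\ \zeta_k>i\big]\le Ce^{-ciL_k}.$$
By (A1), doubling and the triangle inequality,
$$J_k(x',y')\le\frac{Cw_k}{V_k(x)}\exp\Big(\frac\epsilon{2^k}\big(2d(x,x')+d(y,y')-d(x,y)\big)\Big).$$
Since $Q_{k-1}\le Q_k$ and $L_k\le C$, we obtain
$$h_{n,k}(x,y)\le C\,\frac{nw_k}{V_k(x)}\,e^{-cnL_k}\,e^{-\epsilon d(x,y)/2^k}.$$
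The terms with $k\ge k_0$ sum to at most $C\Sigma(cn)$. For $k=k_0-m$ with $m\ge1$, the right side is at most
$$C^{m+1}e^{-\epsilon2^{m-1}}\frac{nw_{k_0}}{V_{k_0}(x)}e^{-cnL_{k_0}}.$$
These terms also sum to at most $C\Sigma(cn)$.

*Lower bound.* By (3.1) and Lemma 3.4, there is $C_2\ge1$ such that for $i\le n$ and $R\ge C_2(1+nL_k)2^k$,
$$Q_k^i(x,B(x,R))\ge e^{-C_1nL_k}-Ce^{-cR/2^k}\ge\tfrac12e^{-C_1nL_k}.$$
For $k\ge k_0$, let $s=s(k)$ be the least integer with $2^{s-2}\ge C_2(1+nL_k)$. Then $s\ge2$. Put $l=k+s$.

If $x'\in B(x,2^{l-2})$ and $y'\in B(y,2^{l-2})$, then $J_l(x',y')\ge cw_l/V_l(x)$. Also $Q_l\ge Q_{l-1}\ge Q_k$. So (3.4) gives
$$h_{n,l}(x,y)\ge c\,\frac{nw_l}{V_l(x)}e^{-2C_1nL_k}\ge c\,(DC_D)^{-s}\frac{nw_k}{V_k(x)}e^{-2C_1nL_k}.$$
By the choice of $s$, we have $(2DC_D)^s\le C(1+nL_k)^C\le Ce^{nL_k}$. Therefore
$$\frac{nw_k}{V_k(x)}e^{-(2C_1+1)nL_k}\le C\,2^{-s(k)}\,h_{n,k+s(k)}(x,y).$$
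The pairs $(s(k),k+s(k))$ are distinct. So the sum of the right sides over $k\ge k_0$ is at most $C\sum_{s\ge2}2^{-s}\sum_lh_{n,l}\le Ch_n$. ∎

## 4. Continuity and the Harnack inequality

Put $g_{x,k}=\sum_{j\ge k}w_ja_j(x,\cdot)$, so that $\int g_{x,k}\,d\mu\asymp L_k$. By (A1) and doubling,
$$J_{>k}(x,\cdot)\asymp g_{x,k},\qquad J_{>l}(x,\cdot)\le C^{k-l+1}g_{x,k}\quad(-1\le l\le k).\tag{4.1}$$
Moreover $g_{x,k}\asymp g_{x_0,k}$ if $d(x,x_0)\le A2^k$, with constants depending on $A$.

Given $T$, there are $A\ge8$ and $c>0$ such that, for $x\in B(x_0,2^k)$ and $iL_k\le T$,
$$\mathbb E^x\big[J_{>k}(X_i,z);\ \zeta_k>i,\ X_0,\dots,X_i\in B(x_0,A2^k)\big]\ge c\,g_{x_0,k}(z).\tag{4.2}$$
Indeed, by (3.1) and Lemma 3.4 the event has probability at least $e^{-C_1T}-Ce^{-c(A-1)}$. This exceeds $\frac12e^{-C_1T}$ for large $A$.

**Lemma 4.1.** *There are $\theta,C>0$, depending only on $D$ and $C_D$, such that*
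$$|P^nv(x)-P^nv(y)|\le C(nL_k)^{-\theta}$$
*whenever $|v|\le1$, $n\ge1$, $k\ge0$ and $d(x,y)\le2^k$.*

*Proof.* Let $u(n,x)=P^nv(x)$. Fix $\bar n$ and $\theta\in(0,\frac12)$. Let $\Theta$ be the supremum of $(nL_k)^\theta|u(n,x)-u(n',y)|$ over
$$k\ge0,\qquad d(x,y)\le2^k,\qquad1\le n\le n'\le\bar n\wedge(n+1/L_k).$$
It is finite because $L_k\le L_0$. Fix such $k,x,y,n,n'$.

Consider the law of $(n-\zeta_k,X_{\zeta_k})$ under $\mathbb P^x$ and the law of $(n'-\zeta_k,X_{\zeta_k})$ under $\mathbb P^y$. By (4.2), both dominate $c\,g_{x,k}\mu$ at each of the times $n-1,\dots,n-\lceil1/L_k\rceil$. So we can couple them as $(n-\zeta,Y)$ and $(n'-\zeta',Y')$ in such a way that they agree with probability at least $c_*>0$. Let $F$ be the event that they differ.

Let $k'\ge k$ be the least integer such that $d(Y,Y')\le2^{k'}$ and the two times differ by at most $1/L_{k'}$. For $j\ge k$, each of the following events has probability at most $CL_j/L_k$:

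* step $\zeta_k$ has label greater than $j$, by (3.1);
* $\Delta_k>2^j$, by Lemma 3.4 and $L_j/L_k\ge D^{k-j}$;
* the two times differ by more than $1/L_j$, by (3.1) and Markov's inequality.

Hence $\mathbb P(k'>j+3)\le CL_j/L_k$. So $Z=L_k/L_{k'}\ge1$ satisfies $\mathbb P(Z>z)\le C/z$. For small $\theta$, therefore,
$$\mathbb E[(2Z)^\theta;F]\le\mathbb P(F)+\mathbb E[(2Z)^\theta-1]\le1-c_*/2.$$

Apply the strong Markov property, and use the definition of $\Theta$ on the event $\{\zeta\vee\zeta'\le n/2\}$. This gives
$$|u(n,x)-u(n',y)|\le C\,\mathbb P(\zeta\vee\zeta'>n/2)+\Theta\,(nL_k)^{-\theta}\,\mathbb E[(2Z)^\theta;F].$$
The first term is at most $Ce^{-cnL_k}\le C(nL_k)^{-\theta}$. So $\Theta\le C+(1-c_*/2)\Theta$, which bounds $\Theta$ independently of $\bar n$. ∎

*Proof of Theorem B(ii).* In discrete time, (J) and (Cap) give (A1)–(A3) with
$$w_k=1/\psi(2^k),\qquad J_k=(J/K_0)\,w_ka_k,\qquad q=0.\tag{4.3}$$
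Rounding $R$ up, we may assume that $R=2^k$ and $NL_k\asymp1$. By (LS), $L_{k-m}\ge c2^{m\beta_1}L_k$ for $0\le m\le k$. Take $A$ from (4.2), with $T$ a constant bound for $4NL_k$. Put
$$\mathcal S=\sum_{n=0}^{2N-1}\int u(n,z)\,g_{x_0,k}(z)\,\mu(dz).$$
If $\sigma\le n$ is a stopping time and $X_i\in B(x_0,AR)$ for all $i<\sigma$, then
$$u(n,x)=\mathbb E^xu(n-\sigma,X_\sigma).\tag{4.4}$$

Let $3N\le n\le4N$ and $x\in B(x_0,R)$. Let $\sigma$ be the minimum of $n$, $\zeta_k$ and the exit time from $B(x_0,AR)$. Keep only the event $\{\sigma=\zeta_k\}$ in (4.4) and use (4.2). This gives $u(n,x)\ge c\mathcal S$.

It remains to show that $u\le C\mathcal S$ on $[N,2N]\times B(x_0,R)$. Put
$$t_m=\big\lfloor\tfrac12(1-2^{-\beta_1/2})\,2^{-m\beta_1/2}N\big\rfloor,\qquad n_m=N-\sum_{0\le j<m}t_j,\qquad\rho_m=R+2R\sum_{0\le j<m}2^{-j/2}.$$
Then $n_m\ge1$ and $\rho_m\le8R$. Let $M_m$ be the supremum of $u$ on $[n_m,2N]\times B(x_0,\rho_m)$.

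Let $0\le m\le k$, put $l=k-m$, and let $(n,x)$ lie in this cylinder. Apply (4.4) with $\sigma$ the minimum of $t_m$, $\zeta_l$ and the exit time from $B(x,2^{-m/2}R)$. By (4.1), the event $\{\sigma=\zeta_l\}$ contributes at most $C^{m+1}\mathcal S$. On $\{\sigma<\zeta_l\}$ all steps so far have length at most $2^{-m}R$, so $u(n-\sigma,X_\sigma)\le M_{m+1}$. The probability of this event is at most
$$\mathbb P^x(\zeta_l>t_m)+\mathbb P^x(\Delta_l>2^{-m/2}R)\le\epsilon_m:=C\exp(-c2^{m\beta_1/2})+C\exp(-c2^{m/2}).$$
Thus $M_m\le C^{m+1}\mathcal S+\epsilon_mM_{m+1}$.

Finally, one step of the equation and (4.1) with $l=-1$ give $M_{k+1}\le C^{k+2}\mathcal S$. Hence
$$M_0\le\mathcal S\sum_{m\ge0}C^{m+1}\prod_{j<m}\epsilon_j .$$
The series converges because $\epsilon_j\to0$, and its sum does not depend on $k$. ∎

## 5. Self-improvement of the capacity condition

We return to $w_k=1/\psi(2^k)$, in either time setting. All scales below satisfy $2^k\ge r_0$.

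**Proposition 5.1.** *Condition (Cap) for the kernel $K_0$ is equivalent to (Con).*

For a kernel $W$, put $\operatorname{cap}_W(k)=\sup_x\min_\phi\mathcal E_W(\phi)/V_k(x)$, where $\phi$ runs over the cutoffs for $B(x,2^k)$. Thus $\kappa(j,k)=\operatorname{cap}_{a_j}(k)$. Call $v$ a *loose cutoff* for $B(z,r)$ if $1_{B(z,r/2)}\le v\le1_{B(z,3r)}$. We use three facts.

**(F1)** The cutoff $\phi=1\wedge(2-2^{-k}d(z,\cdot))_+$ satisfies $E_l(\phi)\le C4^{l-k}V_k(z)$ for $l\le k$.

**(F2)** Suppose that every ball $B(z,2^k)$ has a loose cutoff with $\mathcal E_W(v)\le\alpha V_k(z)$. Then every ball $B(x,R)$ with $2^{k+2}\le R\le2^{k+3}$ has a cutoff with energy at most $C\alpha V(x,R)$.

To see this, cover $B(x,R)$ by boundedly many balls $B(z,2^{k-1})$ centred in it. Take the maximum of the loose cutoffs for the balls $B(z,2^k)$, and use (2.1).

**(F3)** Let $j\le k-5$, and let $W$ vanish when $d>2^j$. For every cutoff $\phi$ for $B(z,2^k)$, there is a loose cutoff $v$ for the same ball with
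$$\mathcal E_W(v)\le C\operatorname{cap}_W(j)\,E_{j+4}(\phi).$$

To see this, apply Lemma 2.1 with $\delta\equiv2^j$ and $u=\phi$. Let the $c_i$ be the means and let the $\phi_i$ minimize $\mathcal E_W$. Then $v(x)$ is an average of values of $\phi$ on $B(x,12\cdot2^j)$, so $v$ is a loose cutoff. The energy bound follows from (2.3) and (2.4).

*Proof of Proposition 5.1.* Let $N$ be a large integer. The constants $c,C$ do not depend on $N$, while $C_N$ may.

*(Cap) implies (Con).* We claim that for each $z$, and each $k$ with $2^{k-N}\ge r_0$, there are $l\in[k-N,k-1]$ and a cutoff $\phi$ for $B(z,2^k)$ such that
$$L_lE_l(\phi)\le\frac CN\,L_kV_k(z).\tag{5.1}$$
If $L_{k-N}\le2^NL_k$, use (F1) with $l=k-N$. Otherwise,
$$\sum_{l=k-N}^{k-1}\frac{w_l}{L_l}\ge c\sum_{l=k-N}^{k-1}\frac{w_l}{L_{l+1}}\ge c\log\frac{L_{k-N}}{L_k}\ge cN .$$
The cutoff from (Cap) satisfies $\sum_l(w_l/L_l)\,L_lE_l(\phi)\le CL_kV_k(z)$. So (5.1) holds for some $l$.

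Fix $i$ and put $\gamma(k)=\kappa(i,k)L_i/L_k$ for $k\ge i$. By (F1), $\gamma(k)\le C_N$ for $k\le i+N+5$. Let $k\ge i+N+4$. For each $z$, apply (F3) to the cutoff in (5.1), with $W=a_i$ and $j=l-4$. Then apply (F2). This gives
$$\gamma(k+2)\le\frac CN\max_{k-N-4\le j\le k-5}\gamma(j).$$
Fix $N\ge2C$. By induction, $\gamma(k)\le2C_N2^{-(k-i)/(N+6)}$. This is (Con).

*(Con) implies (Cap).* Fix $m$, put $W_m=\sum_{l\ge m}w_la_l$, and let $\gamma(k)=\operatorname{cap}_{W_m}(k)/L_k$ for $k\ge m$. By (2.1), $\gamma(k)\le CL_m/L_k$. So $\gamma(k)\le C_N$ for $k\le m+N+5$.

Let $k\ge m+N+4$ and $j=k-N-4$. By (Con), each ball $B(z,2^k)$ has a cutoff with
$$E_{j+4}(\phi)\le C2^{-\varepsilon N}(L_k/L_j)V_k(z).$$
Apply (F3) with $W=\sum_{l=m}^jw_la_l$, for which $\operatorname{cap}_W(j)\le\gamma(j)L_j$. By (2.1), the rest of $W_m$ contributes at most $CL_jV_k(z)$ to the energy of the resulting loose cutoff. By (F2),
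$$\gamma(k+2)\le C2^{-\varepsilon N}\gamma(k-N-4)+C_N .$$
For large $N$, this bounds $\gamma$ by a constant $C'$ independent of $k$ and $m$.

In discrete time take $m=0$. In continuous time, fix $x$ and $k$, and consider the set of cutoffs for $B(x,2^k)$ with $\mathcal E_{W_m}(\phi)\le C'L_kV_k(x)$. These sets are nonempty and weakly compact, and they decrease as $m\to-\infty$. So they have a common element.

This proves (Cap) for dyadic radii. The other radii follow from (F2), except for $1\le r<4$ in discrete time, where (2.1) suffices. ∎

## 6. Proofs of Theorem A, Theorem B(i) and Corollary D

Under (J) we have $\mathcal E\asymp\mathcal E_{K_0}$. So Proposition 5.1 gives $(2)\Leftrightarrow(3)$ in Theorem A. The Green function estimate follows by integrating or summing (HK) in $t$.

### The implication (2) ⇒ (1), and Theorem B(i)

In discrete time, apply Proposition 3.1 and Lemma 4.1 to the decomposition (4.3).

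In continuous time, we first check that $\mathcal F$ is dense. Let $u\ge0$ be Lipschitz with bounded support. Take a finite $r$-net $(z_i)$ of the support, and cutoffs $\phi_i\in\mathcal F$ for $B(z_i,r)$. Then $\max_iu(z_i)\phi_i\in\mathcal F$ converges to $u$ in $L^2$ as $r\to0$. Such functions $u$ span a dense subspace.

After a change on a null set, $J\asymp K_0$ everywhere off the diagonal. Put $J_k=(J/K_0)w_ka_k$ for $k\in\mathbb Z$, with the ratio defined as $1$ on the diagonal. Let $\mathcal L_m$ be the bounded generator with jump kernel $\sum_{k\ge m}J_k$.

Fix $t$ and $m$. For large $n$, the operator $I+\frac tn\mathcal L_m$ satisfies (A1)–(A3) for the metric $2^{-m}d$ and the weights $\frac tnw_{k+m}$, with $q\ge\frac12$. The constant $D$ does not depend on $t$, $m$ or $n$. Apply Proposition 3.1 and let $n\to\infty$. For nonnegative $u,v\in L^2$, we get
$$c\iint\Sigma_m(Ct)\,u\otimes v\le\langle e^{t\mathcal L_m}u,v\rangle\le C\iint\Sigma_m(ct)\,u\otimes v+e^{-ctL_m}\langle u,v\rangle ,\tag{6.1}$$
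where $\Sigma_m$ is the part of $\Sigma$ with $k\ge m$.

We now use the monotone convergence theorem for forms [Si]: if closed nonnegative forms increase to a form that is finite on a dense subspace, then the limit is closed on the set where it is finite, and the semigroups converge strongly. Hence $e^{t\mathcal L_m}\to P_t$ strongly as $m\to-\infty$.

Since $\psi$ is nondecreasing, $L_m\to\infty$. So (6.1) holds for $P_t$, with $\Sigma$ in place of $\Sigma_m$ and without the last term. By the Radon–Nikodym theorem, $P_t$ has a density, and it satisfies (HK).

The estimate of Lemma 4.1 passes through the same two limits, along subsequences converging almost everywhere. This proves Theorem B(i) for $u\in L^2\cap L^\infty$. Monotone approximation extends it to all bounded $u$.

### The implication (1) ⇒ (2)

By Tonelli's theorem,
$$\int_{d(x,y)>r}H(t;x,y)\mu(dy)\le tL(r),\qquad\int H(t;x,y)\mu(dy)=1-e^{-tL(r_0)},\tag{6.2}$$
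where $L(0)=\infty$. So (HK) gives $P_t1\ge c_*>0$ and $P_t(y,B(y,r/2)^c)\le CtL(r)$. We use the following observation.

> **(∗)** Let $T$ be a sub-Markov operator with $T1\ge c_*$ and $T(y,B(y,r/2)^c)\le c_*/4$ for almost every $y$. Put $g=T1_{B(x,3r/2)}$. Then $g\ge3c_*/4$ a.e. on $B(x,r)$, and $g\le c_*/4$ a.e. outside $B(x,2r)$. So $\phi=1\wedge(2g/c_*-\frac12)_+$ agrees a.e. with a cutoff for $B(x,r)$, and $\mathcal E_W(\phi)\le4c_*^{-2}\mathcal E_W(g)$ for every $W$.

In continuous time take $T=P_t$, with $t=\epsilon/L(r)$ and $\epsilon$ small. The spectral theorem gives $\mathcal E(g)\le V(x,2r)/t$. This proves (Cap).

In discrete time take $t=\lfloor\epsilon/L(r)\rfloor$. If $t=0$, then (Cap) follows from (2.1). Otherwise take $T=\frac12(P_t+P_{t+1})$. For $|\lambda|\le1$,
$$\tfrac14(1-\lambda)(1+\lambda)^2\lambda^{2t}\le(1-\lambda^2)\lambda^{2t}\le1/t .$$
So again $\mathcal E(g)\le V(x,2r)/t$, and (Cap) follows.

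In discrete time, (J) is (HK) at $t=1$. In continuous time, let $0<r\le d(x,y)/10$, and let $\phi,\phi'\in\mathcal F$ be cutoffs for $B(x,r)$ and $B(y,r)$. Since $H(t)/t\uparrow K$ as $t\downarrow0$,
$$\iint J\,\phi\otimes\phi'=-\mathcal E(\phi,\phi')=\lim_{t\downarrow0}t^{-1}\langle P_t\phi,\phi'\rangle\asymp K(x,y)V(x,r)V(y,r).$$
The Lebesgue differentiation theorem on the doubling space $M\times M$ gives (J). This completes the proof of Theorem A. ∎

### Proof of Corollary D

(i) We first show that $\kappa(j,k)\le Cf(2^j)/f(2^k)$. For $f(r)=r^2$ this is (F1).

Otherwise, let $\tilde P_s$ be a symmetric semigroup satisfying (S), and let $r=2^k$. The lower bound in (S) gives $\tilde P_s1\ge c_*$. Summing the upper bound over dyadic annuli gives $\tilde P_s(y,B(y,r/2)^c)\le Cs/f(r)$. Apply (∗) with $T=\tilde P_s$ and $s=\epsilon f(r)$. In discrete time, round $s$ down; if it becomes $0$, then $k$ is bounded and (F1) suffices.

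Choose $t\in[f(2^j),4f(2^j)]$, an even integer in discrete time. Then $a_j\le Cp(t;\cdot,\cdot)$. By the spectral theorem,
$$E_j(g)\le C\langle(I-\tilde P_t)g,g\rangle\le C(t/s)V_k(x).$$
This proves the bound on $\kappa$.

Since $1/\psi(R)\le CL(R)$, the hypothesis on $\psi$ gives
$$L(r)\le L(R)+\frac C{\psi(R)}\int_r^R\Big(\frac{f(R)}{f(s)}\Big)^\eta\frac{ds}s\le CL(R)\Big(\frac{f(R)}{f(r)}\Big)^\eta .$$
So (Con) holds with $\varepsilon=\delta_1(1-\eta)$, and Theorem A applies.

(ii) For $\psi(r)=r^\beta$, condition (Con) says exactly that $\beta<\beta^*$. This gives the first claim, and (F1) gives $\beta^*\ge2$.

Now work in continuous time. Suppose that some symmetric Markov semigroup $\tilde P_t$ satisfies (1.1) with $\psi(r)=r^\beta$. Apply (∗) with $T=\tilde P_t$ and $t=\epsilon r^\beta$. By Fatou's lemma and the spectral theorem,
$$\mathcal E_{K_0}(g)\le C\liminf_{s\downarrow0}s^{-1}\langle(I-\tilde P_s)g,g\rangle\le CV(x,r)/t .$$
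Proposition 5.1 now gives $\beta<\beta^*$.

Conversely, let $\beta<\beta^*$ and $J=K_0$. The semigroups $e^{t\mathcal L_m}$ are conservative, and their tails are uniformly small by (6.1) and (6.2). So $P_t1=1$.

By Theorem B(i) and (1.1), the continuous version of $P_tu$ is given at every $x$ by $\langle h_{t,x},u\rangle$, where $0\le h_{t,x}\le C/V(x,t^{1/\beta})$. Theorem B(i) also shows that $x\mapsto h_{t,x}$ is continuous in $L^1$, and hence in $L^2$. So $\langle h_{t/2,x},h_{t/2,y}\rangle$ is a continuous version of the heat kernel. Therefore $\beta^\sharp=\beta^*$, and this value is not attained. ∎

## 7. Proof of Theorem C

The function $U$ is nondecreasing and doubling. For $0<\lambda\le1/r_0$ we have
$$s(1-s\lambda)\le e_s(\lambda)\le s\,(1\wedge e^{1-s\lambda}).$$
It follows that, for every positive time $s$,
$$\int_0^{1/b}\frac{e_s(\lambda)}{U(1/\lambda)}\,d\lambda\asymp\frac{1\wedge(s/b)}{U(s\vee b)} .\tag{7.1}$$
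Indeed, put $m=s\vee b$. For the lower bound, integrate over $[1/(4m),1/(2m)]$. The range $\lambda\le1/m$ contributes at most $s/(mU(m))$. If $s>b$, use $1/U(1/\lambda)\le C(s\lambda)^C/U(s)$ on the remaining range.

Differentiating the identity that defines $T_t$ gives
$$\mathbb E\,e_{T_t}(\lambda)=\varphi'(\lambda)\,e_t(\varphi(\lambda))=:\Phi(\lambda).$$
Both factors of $\Phi$ are nonincreasing in $\lambda$. Put $I(b)=\int_0^{1/b}\Phi(\lambda)\,d\lambda/U(1/\lambda)$.

Set $s=T_t$ in (7.1) and take expectations. This gives $p_\varphi\le CI(b)$ for every $\varphi$. It also gives $p_\varphi\asymp I(b)$ whenever $p$ is comparable to the right side of (S). In particular, it settles the case $b=0$.

Now assume (1.2) and $b>0$. Put $B=A^2$, and let $\lambda\le1/(2Bb)$. For $s<b$ we have $e_s(B\lambda)\ge s/2\ge e_s(\lambda)/2$. Applying (1.2) twice,
$$\mathbb E[e_{T_t}(\lambda);\,T_t<b]\le2\Phi(B\lambda)\le\tfrac12\Phi(\lambda).$$
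Hence $\mathbb E[e_{T_t}(\lambda);\,T_t\ge b]\ge\frac12\Phi(\lambda)$. By (S) and (7.1),
$$p_\varphi(t;x,y)\ge c\,\mathbb E\Big[\int_0^{1/(2Bb)}\frac{e_{T_t}(\lambda)}{U(1/\lambda)}\,d\lambda;\ T_t\ge b\Big]\ge c\,I(2Bb).$$
Finally, $I(2Bb)\ge cI(b)$ by the substitution $\lambda\mapsto\lambda/(2B)$, since $\Phi$ is nonincreasing and $U$ is doubling. ∎

**The hypothesis of [GT] implies (1.2).** Lower scaling gives a constant $\Lambda$ with $\varphi(\Lambda\lambda)\ge2\varphi(\lambda)$ for $\Lambda\lambda\le1/r_0$. By concavity, $\varphi(\lambda)\le\Lambda\lambda\varphi'(\lambda)$. Upper scaling with index $\beta_2<1$ then gives, for $A\ge\Lambda$ and $A\lambda\le1/r_0$,
$$\varphi'(A\lambda)\le\frac{\varphi(A\lambda)}{A\lambda}\le C\Lambda A^{\beta_2-1}\varphi'(\lambda).$$
For large $A$ this is (1.2).
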